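\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\vph}{\varphi}
\newcommand{\pg}{(\vph,\Gamma)}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Rep}{Rep}
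\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the flatness of localization at infinity for $\pg$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\pg$-module over the Robba ring of a $p$-adic field $K$ determines a $\BdR$-representation of the Galois group of $K$. We prove that the resulting morphism of deformation spaces is always flat, and that its fiber is a reduced complete intersection of dimension $[K:\Qp]\dim G$. Here $G$ is an arbitrary reductive structure group, and nothing is assumed about slopes, weights or genericity.

In particular, the local model map of the analytic Emerton--Gee stack is flat for $GL_d(K)$. This was expected by Z.~Wu, who proved it for $GL_2(\Qp)$. We also deduce that the Sen polynomial is a flat map, and that Hodge--Tate and partially de Rham deformation rings are reduced complete intersections of the expected dimension.
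\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Localization at infinity}

Let $K$ and $E$ be finite extensions of $\Qp$, and let $n=[K:\Qp]$. Let $G_K$ be the absolute Galois group of $K$, and let $\cR$ be the Robba ring of $K$ with coefficients in $E$.

In the locally analytic $p$-adic Langlands program of \cite{EGH}, the parameters are $\pg$-modules over $\cR$. Equivalently, they are $G_K$-equivariant vector bundles on the Fargues--Fontaine curve. This curve has a distinguished point $\infty$. Completing a $\pg$-module $D$ there gives a semilinear representation $W=W(D)$ of $G_K$ over $\BdR$. The Sen weights of $D$, its Hodge filtration, and the property of being de Rham all depend only on $W$.

\subsection{}\label{ss:model}

Deforming $W$ is a matter of linear algebra. Suppose, for instance, that $D$ has rank $d$ and integral Sen weights, and that $E$ splits $K$. By Fontaine's classification, $W$ amounts to a filtered $K\otimes_{\Qp}E$-module $D_{\mathrm{pdR}}(D)$ with a nilpotent endomorphism $\nu$ preserving the filtration. Put $L=(\operatorname{Res}_{K/\Qp}GL_d)_E$, and let $P\subset L$ be the parabolic subgroup given by the type of the filtration. Deformations of $W$, together with a basis of $D_{\mathrm{pdR}}$, are then pro-represented by a completed local ring of the partial Grothendieck--Springer resolution
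\[
\widetilde{\mathfrak{l}}_P=L\times^P\fp ;
\]
see \cite[\S\S3.1--3.2]{BHS} and \cite{Wu}. If all weights are zero, this space is just $\mathfrak l=\Lie L$.

The resulting morphism from deformations of $D$ to $\widetilde{\mathfrak l}_P/L$ is the \emph{local model map}. To pull back dimension formulas or cohomology computations along it, one needs to know that it is flat.

\subsection{Earlier work}

Wu proved that the local model map in weight zero is flat for $GL_2(\Qp)$ \cite[Corollary 3.28]{Wu}, as a key input to his geometric realization of translation functors. In the introduction to that paper he states the expectation that it is always flat. To our knowledge, this has remained open.

Some neighboring results are known. If $D$ comes from a de Rham representation, the fiber of the local model map is essentially a potentially semistable deformation ring. Its dimension and singularities were studied by Kisin \cite{Ki}, Bellovin \cite{Bel} and Bellovin--Gee \cite{BG}, using Weil--Deligne representations. For trianguline deformations with generic parameters, Breuil--Hellmann--Schraen \cite{BHS} proved that the analogous map is formally smooth. Unrestricted Galois deformation rings are complete intersections, even integrally, by B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP} and Pa\v{s}k\=unas--Quast \cite{PQ}. Finally, Mikami \cite{Mi} has recently proved the conjecture of \cite{EGH} that $\pg$-modules form a rigid analytic Artin stack. The proof of our main theorem does not use these results.

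\subsection{The main theorem}

Let $G$ be a reductive group over $E$. It need not be connected, so $L$-groups are allowed. Let $\mathcal C_E$ be the category of Artin local $E$-algebras with residue field $E$, and put $\cR_A=\cR\otimes_EA$ for $A\in\mathcal C_E$.

A \emph{$G$-$\pg$-module} over $\cR_A$ is an exact $E$-linear tensor functor from $\Rep_E(G)$ to $\pg$-modules over $\cR_A$. Fix such a $D$ over $\cR$. Composing it with Berger's functor $W_{\mathrm{dR}}^+$ \cite{Be2} gives a tensor functor $W$ with values in continuous semilinear representations of $G_K$ on finite projective $\BdR\otimes_{\Qp}E$-modules. Let $X_D$ and $X_W$ be the groupoids over $\mathcal C_E$ of deformations of $D$ and of $W$. There is a natural morphism $X_D\to X_W$.

\begin{mainthm}
Let $S$ be a complete Noetherian local $E$-algebra with residue field $E$, and let $\Spf S\to X_W$ be a morphism. Then $X_D\times_{X_W}\Spf S$ is pro-represented by a ring of the form
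\[
R=S[[\eta_1,\dots,\eta_{m+n\dim G}]]/(f_1,\dots,f_m).
\]
The ring $R$ is flat over $S$, and $R/\fm_SR$ is a reduced complete intersection of dimension $n\dim G$.
\end{mainthm}

\subsection{Example: $G=\mathbb G_m$}

Here $X_D\to X_W$ is the Sen weight of a character of $K^\times$, and it is formally smooth. Unramified twists contribute one dimension to the fiber. Automorphisms of $W$ modulo those of $D$ contribute the other $n-1$.

\subsection{Example: $G=GL_2$}\label{ss:node}

Take $K=\Qp$ and $D=\cR\oplus\cR(1)$. A deformation of $D$ with trivialized $W$ is semistable. It is given by matrices $(\Phi,\mathsf N)$ satisfying $\mathsf N\Phi=p\Phi\mathsf N$ and deforming $(\operatorname{diag}(1,p^{-1}),0)$. The fiber is therefore the product of a smooth threefold with a node $xy=0$. So ``flat'' cannot be improved to ``smooth.''

\subsection{Consequences}

Taking for $S$ the completed local ring of \S\ref{ss:model}, we confirm Wu's expectation.

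\begin{cor}\label{c:wu}
For every $K$ and $d$, the local model map is flat at every $\pg$-module of rank $d$ with integral Sen weights. Its fibers are reduced complete intersections.
\end{cor}

By a \emph{versal ring} of a groupoid $X$ over $\mathcal C_E$, we mean a complete Noetherian local $E$-algebra with a formally smooth morphism from its formal spectrum to $X$. For $X_D$, examples include completed local rings of smooth charts of the analytic Emerton--Gee stack. If $D$ comes from a representation $\rho:G_K\to G(E)$, another example is the framed deformation ring $R_\rho^\square$ of $\rho$ on $\mathcal C_E$.

\begin{cor}\label{c:closed}
Let $R^\flat$ and $S$ be versal rings of $X_D$ and $X_W$. Let $Z\subset X_W$ be a closed subgroupoid, and let $R^\flat_Z$ and $S_Z$ be the quotients that it defines. The codimension of $R^\flat_Z$ in $R^\flat$ equals that of $S_Z$ in $S$. If $S_Z$ is reduced, Cohen--Macaulay, or a complete intersection, then so is $R^\flat_Z$.
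\end{cor}

\begin{example}
In the setting of \S\ref{ss:model}, let $d_{\sigma,j}$ be the multiplicity of the Sen weight $j$ at the embedding $\sigma:K\to E$. The Hodge--Tate condition says that $\nu$ lies in the nilradical of $\fp$. Being de Rham at a set $\Sigma$ of embeddings says that $\nu_\sigma=0$ for $\sigma\in\Sigma$. Both conditions define smooth subvarieties of $\widetilde{\mathfrak l}_P$. So the corresponding quotients of $R_\rho^\square$ are reduced complete intersections, of codimensions $\sum_{\sigma,j}d_{\sigma,j}^2$ and $\sum_{\sigma\in\Sigma}\dim\fp_\sigma$ respectively.
\end{example}

The next statement allows arbitrary Sen weights. Let $\fc$ be the $nd$-dimensional affine space over $E$ of monic polynomials of degree $d$ with coefficients in $K\otimes_{\Qp}E$.

\begin{cor}\label{c:sen}
Let $G=GL_d$. The Sen polynomial makes every versal ring of $X_D$ flat over the corresponding completed local ring of $\fc$. The closed fiber is a reduced complete intersection.
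\end{cor}

\subsection{The idea of the proof}

Trivializing $W$ imposes infinitely many conditions, but only a finite jet at $\infty$ matters. The fiber is thus controlled by the cohomology of $t^N\fg_D$ for large $N$, where $\fg_D$ is the adjoint module and $t$ is Fontaine's period. This gives the presentation of $R$. The problem is to show that the equations $f_i$ are independent on the fiber.

For general $D$, Fontaine's theory gives no description of that fiber. We degenerate $D$ to its semisimplification and keep only the quadratic terms of the equations. On a suitable linear subspace, \emph{all} of these quadrics are the entries of a single commutator $[x,y]$ in a graded reductive Lie algebra. This generalizes the equation $xy=0$ of \S\ref{ss:node}, and it can be analyzed directly.

Several ingredients have precedents. The elimination in \S\ref{s:equations} is Kuranishi's method, in the form used by Goldman--Millson \cite{GM}. Estimating a moduli space by its quadratic cone at semisimple points is familiar from the study of sheaves on K3 surfaces \cite{KLS}. Lemma \ref{l:cone} is a linearized form of the arguments about Weil--Deligne representations in \cite{Ki,Bel,BG}.

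\subsection{Plan}

In \S\ref{s:jets} we describe deformations by cochains and pass to finite jets. In \S\ref{s:equations} we construct the equations. Section \ref{s:ss} treats the semisimplification, and \S\ref{s:quadrics} the quadratic terms. The main theorem and Corollaries \ref{c:closed} and \ref{c:sen} are deduced in \S\ref{s:end}.

\subsection{Conventions}

We write $\fg=\Lie G$ and $\fg_D=D(\fg)$. The cyclotomic character is $\chi$, and $M(k)$ is the $k$th Tate twist of $M$. We write $\Gamma=\operatorname{Gal}(K(\mu_{p^\infty})/K)$ as $\Delta\times\gamma^{\mathbb Z_p}$ with $\Delta$ finite. The unit ideal has infinite height.

\section{Cochains and finite jets}\label{s:jets}

\subsection{}

This section collects the facts about $\pg$-modules that we need. It then expresses the morphism $X_D\to X_W$ in terms of the Herr complex.

\subsection{The Herr complex}

For a $\pg$-module $M$, let $C^\bullet(M)$ be the complex $M^\Delta\to M^\Delta\oplus M^\Delta\to M^\Delta$ in degrees $0,1,2$, with
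\[
dw=((\vph-1)w,(\gamma-1)w),\qquad d(u,v)=(\gamma-1)u-(\vph-1)v.
\]
Its cohomology is $H^i(M)$, of dimension $h^i(M)$. The cup product of $1$-cochains is
\[
(u,v)\cup(u',v')=v\otimes\gamma(u')-u\otimes\vph(v').
\]
If $a=(u,v)$ and $b=(u',v')$ are cocycles, then expanding both sides and transposing the factors of $b\cup a$ gives
\begin{equation}\label{eq:anticomm}
a\cup b+b\cup a=-d(u\otimes u',\,v\otimes v').
\end{equation}

\subsection{Standard facts}

We use the following results.

\begin{enumerate}
\item[(F1)] The spaces $H^i(M)$ are finite-dimensional, and $h^0-h^1+h^2=-n\operatorname{rank}M$. The cup product $H^i(M)\times H^{2-i}(M^\vee(1))\to H^2(\cR(1))\simeq E$ is perfect. See \cite{Liu} and \cite[\S2.3]{KPX}.

\item[(F2)] The ring $\cR$ is a finite product of B\'ezout domains, permuted transitively by $\vph$ and $\Gamma$. A saturated $\pg$-stable submodule of $M$ is a direct summand as an $\cR$-module, and both it and the quotient are $\pg$-modules. A $\pg$-submodule of full rank contains $t^cM$ for some $c$. See \cite[\S4]{Be1} and \cite[\S4]{Liu}.

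\item[(F3)] The space $H^0(\cR(k)[1/t])=D_{\mathrm{cris}}(E(k))^{\vph=1}$ is $E$ for $k=0$, and is zero otherwise \cite[\S3]{Be1}.

\item[(F4)] For $A\in\mathcal C_E$ and $N\ge1$, finite projective $\pg$-modules over $\cR_A/t^N$ are equivalent, as an exact tensor category, to finite projective representations of $G_K$ over $(\BdR/t^N)\otimes_{\Qp}A$. The equivalence sends $M/t^N$ to $W(M)/t^N$ and identifies Herr cohomology with Galois cohomology. See \cite[\S4]{Liu} and \cite[\S\S2--3]{Fo}.

\item[(F5)] A $\Cp$-representation of $G_K$ has no $H^2$. It has no cohomology at all if $0$ is not a Sen weight. Moreover, $\dim_KH^1(G_K,\Cp)=1$. For $\Cp$-representations $V$ and $V'$, the space $\Hom_{G_K}(V,V')\otimes_K\Cp$ consists of all linear maps commuting with the Sen operators. See \cite{Sen,Fo}.
\end{enumerate}

By (F2), a nonzero invariant vector of $M$ generates the saturation of its span up to a power of $t$. It is therefore not divisible by all powers of $t$. Since $H^0(M)$ is finite-dimensional, it follows that
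\begin{equation}\label{eq:h0}
H^0(t^NM)=0\quad\text{for }N\gg0.
\end{equation}

\subsection{The Maurer--Cartan equation}

For a $1$-cochain $x=(u,v)$ with entries in a nilpotent Lie algebra stable under $\vph$ and $\gamma$, put
\[
\MC(x)=\log\big(\exp(v)\exp(\gamma u)\exp(-\vph v)\exp(-u)\big).
\]
A $0$-cochain $w$ acts by the gauge transformation
\[
w*(u,v)=\Big(\log\big(\exp(-w)\exp(u)\exp(\vph w)\big),\ \log\big(\exp(-w)\exp(v)\exp(\gamma w)\big)\Big).
\]
These are Lie series, with linear terms $dx$ and $x+dw$ respectively.

Suppose that $x$ is a cocycle, and put $\alpha=(\gamma-1)u=(\vph-1)v$. By the Campbell--Hausdorff formula, the quadratic term of $\MC(x)$ is
\begin{equation}\label{eq:quad}
[v,u]+\tfrac12[v-u,\alpha]=\tfrac12\big([v,\gamma u]-[u,\vph v]\big)=\tfrac12[x\cup x],
\end{equation}
where $[x\cup x]$ denotes the cup product followed by the bracket.

\begin{lem}\label{l:mc}
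The groupoid $X_D(A)$ is equivalent to the groupoid of solutions $x\in C^1(\fg_D)\otimes\fm_A$ of $\MC(x)=0$, under gauge transformations by $C^0(\fg_D)\otimes\fm_A$. The same holds for $X_{W/t^N}(A)$ with $\fg_D/t^N$ in place of $\fg_D$, compatibly with reduction modulo $t^N$.
\end{lem}

\begin{proof}
A deformation $D_A$ has an underlying $G$-torsor on $\operatorname{Spec}\cR_A$. As $G$ is smooth, this torsor is isomorphic to the constant deformation. The isomorphisms form a torsor under the uniquely divisible nilpotent group $\exp(\fg_D\otimes\fm_A)$, so one of them is $\Delta$-equivariant.

The Frobenius and the action of $\gamma$ then take the form $\exp(u)\vph$ and $\exp(v)\gamma$, with $u,v\in\fg_D^\Delta\otimes\fm_A$. They commute exactly when $\MC(u,v)=0$. Changing the isomorphism is a gauge transformation.

Conversely, we must check that $T=\exp(v)\gamma$ generates a continuous action of $\mathbb Z_p$. Work on the sections of $D(V)\otimes A$ over a closed annulus, which form a Banach space. The operator $T$ is block triangular for the $\fm_A$-adic filtration. Its diagonal blocks are copies of $\gamma$, and $\gamma^{p^k}\to1$ in operator norm \cite[Lemma 2.2.14]{KPX}. After rescaling the norms of the blocks, we get $\|T^{p^k}-1\|<1$ for some $k$. Hence $T^{p^k}\to1$, which gives continuity.

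By (F4), the same argument applies to $W/t^N$.
\end{proof}

\subsection{Finite determinacy}

\begin{lem}\label{l:jets}
The morphism $X_W\to X_{W/t^N}$ is formally smooth for all $N\ge1$. It is an equivalence for $N\gg0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:mc}, lifting along a small extension relative to $X_{W/t^{N+1}}\to X_{W/t^N}$ is governed by $t^N\fg_D/t^{N+1}\fg_D$. Obstructions lie in its $H^2$, lifts form a torsor under its $H^1$, and automorphisms are given by its $H^0$.

By (F4) and (F5), $H^2$ always vanishes. The Sen weights of this module are those of $\fg_D$ shifted by $N$, so all its cohomology vanishes for $N\gg0$. Now use $X_W=\varprojlim X_{W/t^N}$.
\end{proof}

\begin{rem}
This is the counterpart of the absence of resonance in high order for a connection with a simple pole and fixed residue. The same device, of passing to a deep lattice on which the relevant complex is acyclic, is used for moduli of formal connections in \cite[Example 2.8.4 and Theorem 2.12.1]{Ra}.
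\end{rem}

\section{Equations for the fibers}\label{s:equations}

\subsection{}

We now produce the presentation in the main theorem. We allow $D$ to be written as a perturbation of a graded object, since this will let us degenerate the equations.

\subsection{Graded models}

A \emph{grading} on a $G$-$\pg$-module $D^\circ$ is a $\mathbb Z$-grading of each $D^\circ(V)$ by $\pg$-submodules, functorial in $V$ and compatible with tensor products. It induces a grading of the Lie algebra $\fg^\circ=\fg_{D^\circ}$.

\begin{defin}
A \emph{graded model} of $D$ consists of:
\begin{itemize}
\item a graded $G$-$\pg$-module $D^\circ$;
\item a cochain $e=(u_e,v_e)\in C^1(\fg^\circ)$, concentrated in strictly positive degrees, with $\MC(e)=0$;
\item an isomorphism of $D$ with the object obtained from $D^\circ$ by replacing $\vph$ and $\gamma$ by $\exp(u_e)\vph$ and $\exp(v_e)\gamma$.
\end{itemize}
\end{defin}

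The \emph{trivial model} is $D^\circ=D$, placed in degree zero, with $e=0$.

Given a model, Lemma \ref{l:mc} says that deformations of $D$ are the solutions of $\MC(x)=0$ in $e+C^1(\fg^\circ)\otimes\fm_A$, up to gauge transformations by $C^0(\fg^\circ)\otimes\fm_A$. The same holds modulo $t^N$.

\subsection{}\label{ss:kuranishi}

Fix a graded model. Take $N$ so large that $H^0(t^N\fg^\circ)=0$ and $X_W\simeq X_{W/t^N}$; this is possible by \eqref{eq:h0} and Lemma \ref{l:jets}. Put
\[
C_N^\bullet=C^\bullet(t^N\fg^\circ),\qquad H^i=H^i(t^N\fg^\circ),\qquad m=\dim H^2.
\]
By (F1), we have
\begin{equation}\label{eq:euler}
\dim H^1=m+n\dim G.
\end{equation}
Write $S[[H^1]]$ for the ring of formal functions on $H^1$ with coefficients in $S$.

\begin{prop}\label{p:kuranishi}
For every morphism $\Spf S\to X_W$, there is an element $\kappa\in H^2\otimes S[[H^1]]$ such that $X_D\times_{X_W}\Spf S$ is pro-represented by the quotient of $S[[H^1]]$ by the $m$ components of $\kappa$.
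\end{prop}

\begin{proof}
Choose graded decompositions of $E$-vector spaces
\[
C_N^1=B^1\oplus H^1\oplus Y,\qquad C_N^2=B^2\oplus H^2,
\]
where $B^i$ is the space of coboundaries and $B^1\oplus H^1$ is the space of cocycles. Then $d$ gives isomorphisms $C^0_N\simeq B^1$ and $Y\simeq B^2$. Let $\pi:C_N^2\to H^2$ be the projection. Let $h:C_N^2\to Y$ be inverse to $d$ on $B^2$ and zero on $H^2$.

\step{1}
The $S$-point of $X_{W/t^N}$ is given by a Maurer--Cartan element modulo $t^N$. Lift it to a cochain $x_0\in e+C^1(\fg^\circ)\widehat\otimes\,\fm_S$. Let $A\in\mathcal C_E$ be a local $S$-algebra, and denote the image of $x_0$ over $A$ by the same letter. Then $\MC(x_0)\in C_N^2\otimes\fm_A$.

Gauge transformations modulo $t^N$ can be lifted. Hence the $A$-points of the fiber product form the groupoid of solutions $\xi\in C_N^1\otimes\fm_A$ of $\MC(x_0+\xi)=0$, under gauge transformations by $C_N^0\otimes\fm_A$.

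\step{2}
Suppose that the degrees $j$ occurring in $\fg^\circ$ satisfy $|j|<\ell$. Filter $\fg^\circ\otimes A$ by
\[
F^k=\sum_{j+\ell i\ge k}\fg^\circ_j\otimes\fm_A^i .
\]
This filtration is finite and compatible with brackets. It is preserved by $\vph$, by $\gamma$, and by all graded linear maps. Both $e$ and $\fg^\circ\otimes\fm_A$ lie in $F^1$.

\step{3}
We claim that the gauge action is free, and that each orbit meets $(H^1\oplus Y)\otimes\fm_A$ in exactly one point.

If $w\in C^0_N\otimes\fm_A$ lies in $F^k$, it changes $\xi$ by $dw$ modulo $F^{k+1}$. So we can remove the $B^1$-component of $\xi$ by induction on $k$. Suppose next that $\xi$ and its transform by $w\in F^k$ both have zero $B^1$-component. Then $dw\in F^{k+1}$, so $w\in F^{k+1}$. By induction $w=0$. This proves the claim.

\step{4}
Write $\xi=\eta+\zeta$ with $\eta\in H^1\otimes\fm_A$ and $\zeta\in Y\otimes\fm_A$. We have
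\[
\MC(x_0+\xi)=\MC(x_0)+d\zeta+\Psi(\xi),
\]
where $\Psi(\xi)$ is a sum of iterated brackets, each involving $\xi$. Thus $\Psi(\xi)\in C^2_N\otimes\fm_A$. Moreover, $\xi-\xi'\in F^k$ implies $\Psi(\xi)-\Psi(\xi')\in F^{k+1}$.

The $B^2$-component of the Maurer--Cartan equation is equivalent to
\begin{equation}\label{eq:fixed}
\zeta=-h\big(\MC(x_0)+\Psi(\eta+\zeta)\big).
\end{equation}
This has a unique solution $\zeta(\eta)$, reached after finitely many iterations. The remaining component of the equation is $\kappa(\eta)=0$, where
\[
\kappa(\eta)=\pi\big(\MC(x_0)+\Psi(\eta+\zeta(\eta))\big).
\]
The construction is natural in $A$, so $\kappa$ is a power series with coefficients in $S$.
\end{proof}

\subsection{Degenerating the equations}\label{ss:family}

Now take $S=E$ and $x_0=e$. Let $e=\sum_{j>0}e_j$ be the decomposition by degree, and put $e_s=\sum s^je_j$ for $s\in E$. Then $\MC(e_s)=0$ by homogeneity. Step 4 above, applied with $x_0=e_s$, gives a formal map $\kappa_s:H^1\to H^2$. The fiber of $X_D\to X_W$ is the zero scheme of $\kappa_1$.

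Define the quadratic map
\[
q:H^1\to H^2,\qquad q(\eta)=\tfrac12[\eta\cup\eta].
\]

\begin{lem}\label{l:family}
\begin{enumerate}
\item The Taylor coefficients of $\kappa_s$ are polynomials in $s$.
\item For $s\neq0$, the map $\kappa_s$ differs from $\kappa_1$ by linear automorphisms of $H^1$ and $H^2$.
\item We have $\kappa_0=q+(\text{terms of order}\ge3)$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $A$, the number of iterations needed in \eqref{eq:fixed} is bounded independently of $s$. Each iteration is polynomial in $s$. This gives (1).

Multiplication by $s^j$ in degree $j$ commutes with every operation used and carries $e$ to $e_s$. This gives (2).

For $s=0$, the series $\zeta(\eta)$ has order at least two. So (3) follows from \eqref{eq:quad}.
\end{proof}

\section{Semisimplification}\label{s:ss}

\subsection{}

In this section we choose a graded model that is semisimple away from $\infty$. We then attach a graded reductive Lie algebra to it.

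\subsection{Inverting $t$}

Let $\mathcal T$ be the category of modules $M[1/t]$, where $M$ is a $\pg$-module over $\cR$. Its morphisms are the $\cR[1/t]$-linear maps commuting with $\vph$ and $\Gamma$.

By (F2), $\mathcal T$ is a rigid abelian tensor category, and the forgetful functor to $\cR[1/t]$-modules is exact. By (F3), the endomorphism ring of its unit is $E$. So $\mathcal T$ is Tannakian over $E$. Its formation commutes with finite extensions of $E$.

\begin{prop}\label{p:ss}
After a finite extension of $E$, there is a graded model $(D^\circ,e)$ of $D$ with the following properties. Put
\[
\fa_k=H^0\big(\fg^\circ(-k)[1/t]\big).
\]
\begin{enumerate}
\item The sum $\fa=\bigoplus_k\fa_k$ is the Lie algebra of a reductive group.
\item There is an element $z\in\fa_0$ such that $\ad z$ acts by $k$ on $\fa_k$.
\item A nondegenerate $G$-invariant form on $\fg$ induces a perfect pairing $\fa_1\times\fa_{-1}\to H^0(\cR[1/t])=E$.
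\end{enumerate}
\end{prop}

Note that the index $k$ records Tate twists. It is unrelated to the grading of $D^\circ$.

\begin{proof}
We enlarge $E$ freely in what follows.

\step{1}
Consider the Tannakian subcategory of $\mathcal T$ generated by $\cR(1)[1/t]$ and the objects $D(V)[1/t]$. It has a tensor generator, so it becomes neutral over a finite extension of $E$ \cite[6.20]{De}. We may thus identify it with $\Rep_E(\Pi)$ for an algebraic group $\Pi$. We may also assume that $D[1/t]$ is given by a homomorphism $\tau:\Pi\to G$. The object $\cR(1)[1/t]$ is a character $\epsilon$ of $\Pi$. By (F3), $\epsilon$ has infinite order.

By the Borel--Tits theorem, in the form valid for disconnected groups \cite[\S6]{BMR}, there is a cocharacter $\lambda$ of $G$ such that
\[
\tau^\circ(g)=\lim_{s\to0}\lambda(s)\tau(g)\lambda(s)^{-1}
\]
exists for all $g\in\Pi$ and is trivial on the unipotent radical of $\Pi$. Thus $\tau^\circ$ and $\epsilon$ factor through the reductive quotient $\overline\Pi$ of $\Pi$.

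\step{2}
Each $V\in\Rep_E(G)$ has the $\Pi$-stable filtration $\Fil^jV=\bigoplus_{i\ge j}V_i$ by weights of $\lambda$. This filters $D(V)[1/t]$. Intersecting with $D(V)$ gives a filtration by saturated $\pg$-submodules.

These filtrations are compatible with tensor products, since two direct summands that agree after inverting $t$ are equal. Since $\Rep_E(G)$ is semisimple, $D^\circ=\gr D$ is exact. It is therefore a graded $G$-$\pg$-module, and $D^\circ[1/t]$ corresponds to $\tau^\circ$.

\step{3}
Forgetting $\vph$ and $\Gamma$, we have a filtered fiber functor over the affine scheme $\operatorname{Spec}\cR$, with smooth automorphism group. Such a functor admits a splitting \cite[Theorem 1.3]{Zi}. The splittings form a torsor under the uniquely divisible nilpotent group $\exp(\Fil^1\fg_D)$, so there is a $\Delta$-invariant one.

Use it to identify the fiber functors underlying $D$ and $D^\circ$. The two Frobenius structures then differ by a $\Delta$-invariant tensor automorphism that preserves the filtration and is trivial on the associated graded. The same holds for the two actions of $\gamma$. The logarithms of these two automorphisms give $e$.

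\step{4}
Under the Tannakian dictionary, $\fa_k$ is the $\epsilon^k$-eigenspace of $\overline\Pi$ acting on $\fg$ through $\tau^\circ$. Hence $\fa$ is the Lie algebra of the centralizer of $\tau^\circ(\ker\epsilon)$. The kernel of $\epsilon$ in $\overline\Pi$ is reductive, so this centralizer is reductive. This gives (1). As $\fg$ is a semisimple $\overline\Pi$-module, we also get (3).

Finally, $d\epsilon:\Lie\overline\Pi\to E$ is an equivariant surjection. So there is an invariant element $z'$ with $d\epsilon(z')=1$. The element $z=d\tau^\circ(z')$ satisfies (2).
\end{proof}

\section{The quadratic terms}\label{s:quadrics}

\subsection{}\label{ss:good}

Let $f$ be a polynomial or formal map from a finite-dimensional vector space to a vector space of dimension $m$. Let $J(f)$ be the ideal generated by the components of $f$ and the $m\times m$ minors of its Jacobian matrix. We call $f$ \emph{good} if $J(f)$ has height greater than $m$. This property is unaffected by linear changes of coordinates and by extension of scalars.

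Fix a model as in Proposition \ref{p:ss}. The aim of this section is the following.

\begin{prop}\label{p:q}
For $N\gg0$, the map $q:H^1\to H^2$ is good.
\end{prop}

We first prove two lemmas.

\subsection{A commuting variety}

\begin{lem}\label{l:cone}
The map $\mu:\fa_0\oplus\fa_1\to\fa_1$, $\mu(x,y)=[x,y]$, is good.
\end{lem}

\begin{proof}
We work over $\overline E$. The connected group with Lie algebra $\fa_0$ has finitely many orbits on $\fa_1$ \cite{Vi}. Over an orbit $O$, the variety $\mu^{-1}(0)$ is a vector bundle whose fibers are the stabilizer Lie algebras. Its total space is irreducible of dimension $\dim\fa_0$, that is, of codimension $\dim\fa_1$. It therefore suffices to find, for each $y\in\fa_1$, an element $x$ with $[x,y]=0$ such that $d\mu$ is surjective at $(x,y)$.

If $y=0$, take $x=z$. Otherwise, the graded Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(y,h_y,y^-)$ with $h_y\in\fa_0$ and $y^-\in\fa_{-1}$. Put $x=z-h_y/2$, so that $[x,y]=0$.

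The image of $d\mu$ at $(x,y)$ is $[\fa_0,y]+[x,\fa_1]$. By the representation theory of $\mathfrak{sl}_2$,
\[
\fa_1=[\fa_0,y]\oplus(\fa_1\cap\ker\ad y^-).
\]
On the second summand, the eigenvalues of $\ad h_y$ are nonpositive integers. So $\ad x=1-\frac12\ad h_y$ is invertible there, and $d\mu$ is surjective.
\end{proof}

\subsection{Two classes that vanish to high order at $\infty$}

\begin{lem}\label{l:ab}
For every $N'\ge1$, there are cocycles $a\in C^1(t^{N'}\cR)$ and $b\in C^1(t^{N'}\cR(1))$ such that $a\cup b$ is nonzero in $H^2(\cR(1))$.
\end{lem}

\begin{proof}
Under (F4), the graded pieces of $\cR/t^{N'}$ are $\Cp(j)\otimes E$ for $0\le j<N'$. So $h^1(\cR/t^{N'})=n$ by (F5). On the other hand, $h^1(\cR)=n+1$ by (F1). Hence some nonzero class in $H^1(\cR)$ is represented by a cocycle $a\in C^1(t^{N'}\cR)$.

By duality, this class pairs nontrivially with some class in $H^1(\cR(1))$. The graded pieces of $\cR(1)/t^{N'}$ are $\Cp(j)\otimes E$ for $1\le j\le N'$, so this module has no cohomology. The second class is therefore represented by a cocycle $b\in C^1(t^{N'}\cR(1))$.
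\end{proof}

\subsection{Proof of Proposition \ref{p:q}}

Since $\fa$ is finite-dimensional, there is a $c\ge0$ with $\fa_k\subset t^{-c}\fg^\circ(-k)$ for all $k$. Take $N\ge c$ as in \S\ref{ss:kuranishi}. Choose $a$ and $b$ as in Lemma \ref{l:ab}, with $N'=N+c$.

\step{1}
The invariant form identifies the dual of $t^N\fg^\circ$ with $t^{-N}\fg^\circ$. By (F1), $H^2$ is therefore dual to
\[
H^0(t^{-N}\fg^\circ(1))=\fa_{-1}.
\]
Consider the map $\beta:\fa_1\to H^2$ sending $y$ to the class of $y\otimes(a\cup b)$. For $y'\in\fa_{-1}$, the pairing of $\beta(y)$ with $y'$ is
\[
\langle y,y'\rangle\,(a\cup b)\in H^2(\cR(1)).
\]
By Proposition \ref{p:ss}(3) and Lemma \ref{l:ab}, $\beta$ is an isomorphism.

\step{2}
For $x\in\fa_0$ and $y\in\fa_1$, the cochain $\xi=x\otimes a+y\otimes b$ is a cocycle in $C^1_N$. This defines a linear map $\iota:\fa_0\oplus\fa_1\to H^1$.

The elements $x$ and $y$ are fixed by $\vph$ and $\gamma$, and $[x,x]=[y,y]=0$. Thus
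\[
\tfrac12[\xi\cup\xi]=\tfrac12[x,y]\otimes(a\cup b-b\cup a).
\]
By \eqref{eq:anticomm}, $a\cup b+b\cup a$ is the coboundary of an element of $C^1(t^{2N'}\cR(1))$. Multiplying that element by $[x,y]$ gives a cochain in $C_N^1$. We conclude that
\[
q\circ\iota=\beta\circ\mu.
\]

\step{3}
If $m=0$, then $J(q)$ is the unit ideal and we are done. Assume $m>0$. By Step 2 and the chain rule, $\iota^{-1}V(J(q))$ is contained in $V(J(\mu))$. By Lemma \ref{l:cone}, it has codimension greater than $m=\dim\fa_1$.

The ideal $J(q)$ is homogeneous, so every component of $V(J(q))$ contains the origin. The preimage of such a component under a linear map is nonempty, and its codimension is at most that of the component. Hence every component has codimension greater than $m$. \qed

\section{End of the proof of the main theorem}\label{s:end}

\subsection{}

It remains to transfer Proposition \ref{p:q} from $q$ to the actual equations. We first treat the fiber, then flatness, and then the corollaries.

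\subsection{The fiber}

\begin{prop}\label{p:fiber}
The ring $R_0$ pro-representing the fiber of $X_D\to X_W$ is reduced of dimension $n\dim G$.
\end{prop}

\begin{proof}
The construction of Proposition \ref{p:kuranishi} for the trivial model commutes with finite extensions of $E$. Reducedness and dimension can be checked after such an extension. So we may use the model of Proposition \ref{p:ss}, with $N$ as in Proposition \ref{p:q}. Then $R_0=E[[H^1]]/(\kappa_1)$. If $m=0$, we are done by \eqref{eq:euler}, so assume $m>0$.

\step{1}
We show that $\kappa_0$ is good. By Lemma \ref{l:family}(3), each component of $\kappa_0$ equals the corresponding component of $q$ up to terms of higher order. The same holds for the $m\times m$ minors of the two Jacobian matrices. Hence the ideal of initial forms of $J(\kappa_0)$ contains $J(q)$. A local ring has the same dimension as its associated graded ring, so $\kappa_0$ is good by Proposition \ref{p:q}.

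\step{2}
We show that $\kappa_1$ is good. Let $\mathfrak n$ be the maximal ideal of $E[[H^1]]$. By Lemma \ref{l:family}(1), for each $k$ the spaces
\[
E[[H^1]]/(J(\kappa_s)+\mathfrak n^k),\qquad s\in E,
\]
are the fibers of a finite $E[s]$-module. By Lemma \ref{l:family}(2), they all have the same dimension for $s\ne0$. This dimension is therefore the generic rank, which is at most the dimension of the fiber at $s=0$.

So the Hilbert--Samuel function of $E[[H^1]]/J(\kappa_1)$ is bounded by that of $E[[H^1]]/J(\kappa_0)$. The same inequality holds for Krull dimensions, and $\kappa_1$ is good.

\step{3}
A prime $\mathfrak q$ minimal over $(\kappa_1)$ has height at most $m$. It therefore does not contain $J(\kappa_1)$, so some $m\times m$ Jacobian minor is invertible at $\mathfrak q$. By the Jacobian criterion \cite[Theorem 30.4]{Ma}, $\mathfrak q$ has height exactly $m$ and $(R_0)_{\mathfrak q}$ is a field.

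Thus $R_0$ is a generically reduced complete intersection, and so it is reduced. Its dimension is $n\dim G$ by \eqref{eq:euler}.
\end{proof}

\subsection{Flatness}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{p:kuranishi} for the trivial model, together with \eqref{eq:euler}, gives the presentation of $R$ over the original field $E$. We have $R/\fm_SR=R_0$. By Proposition \ref{p:fiber}, this ring is reduced of dimension $n\dim G$. Hence $f_1,\dots,f_m$ form a regular sequence modulo $\fm_S$. By the corollary to \cite[Theorem 22.5]{Ma}, they form a regular sequence in $S[[\eta]]$, and $R$ is flat over $S$.
\end{proof}

\subsection{Closed conditions}

\begin{proof}[Proof of Corollary \ref{c:closed}]
Apply the main theorem to the versal ring $S$. The resulting ring $R$ is versal for $X_D$. The ring pro-representing $\Spf R\times_{X_D}\Spf R^\flat$ is a power series ring over both $R$ and $R^\flat$. So we may assume that $R^\flat=R$, in which case $R_Z=R\otimes_SS_Z$.

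Faithfully flat extensions preserve heights of ideals, which gives the claim about codimensions. The local homomorphism $S_Z\to R_Z$ is flat, and its closed fiber is a complete intersection. This gives the claims about the Cohen--Macaulay and complete intersection properties.

Finally, consider any flat local homomorphism of complete Noetherian local $E$-algebras with residue field $E$. If its closed fiber is reduced, then all its fibers are geometrically reduced \cite[Proposition 2.4]{Ni}. Hence $R_Z$ is reduced if $S_Z$ is.
\end{proof}

\subsection{The Sen polynomial}

\begin{proof}[Proof of Corollary \ref{c:sen}]
Put $V=W/t$. By Lemma \ref{l:jets}, $X_W\to X_V$ is formally smooth. By the main theorem and Corollary \ref{c:closed}, it then suffices to prove the assertion for one versal ring of $X_V$.

\step{1}
Let $V_A$ be a deformation of $V$, with Sen operator $\Theta_A$. The Sen weights are algebraic over $\Qp$. So the parts of the Jordan decomposition $\Theta_A=\Theta_A^{ss}+\Theta_A^{nil}$ are polynomials in $\Theta_A$ with coefficients in $\Qp$. Multiplying the action of $g\in G_K$ by $\exp(-\log\chi(g)\,\Theta_A^{nil})$ gives a representation $V_A^{ss}$ with Sen operator $\Theta_A^{ss}$. It is a deformation of $V^{ss}$.

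By the last assertion of (F5), the functor of $E$-linear equivariant maps out of $V^{ss}$ is exact on representations with semisimple Sen operator. Hence $V_A^{ss}\simeq V^{ss}\otimes_EA$, and such trivializations lift along surjections $A'\to A$.

Let $\fz$ be the algebra of $\Cp\otimes E$-linear equivariant endomorphisms of $V^{ss}$. We have shown that the completion of $\fz$ at $\Theta^{nil}$ is versal for $X_V$. The deformation attached to a point $\theta$ of this completion has Sen operator $\Theta^{ss}+\theta$.

\step{2}
By (F5), $\fz\otimes_K\Cp$ is the centralizer of $\Theta^{ss}$. After extending scalars, the map $\fz\to\fc$ is therefore a product, over the embeddings of $K$, of maps
\[
\prod_i\mathfrak{gl}_{d_i}\to\mathbb A^d,\qquad(\theta_i)\mapsto\prod_i\det(T-\alpha_i-\theta_i).
\]
Here the $\alpha_i$ are the distinct Sen weights at the given embedding, and the $d_i$ are their multiplicities.

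Multiplication of pairwise coprime monic polynomials is \'etale. So near a nilpotent point, this map is a product of characteristic polynomial maps followed by an \'etale map. The characteristic polynomial map of $\mathfrak{gl}_{d_i}$ is flat. Its fiber over $T^{d_i}$ is the nilpotent cone, which is a reduced complete intersection. The corollary follows.
\end{proof}

\end{document}
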